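# Regularity of quasi-static cracks in two-dimensional domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cracks produced by the variational model of Francfort and Marigo in a planar body, under a bound on the number of their connected components. The body is either nonlinear in anti-plane shear, with $p$-growth, or linearly elastic with an arbitrary Hooke law. Its moduli need only be measurable. We prove that every quasi-static crack is pointwise $C^{1,\alpha}$ outside a set of Hausdorff dimension less than one. For connected cracks we also prove that the length created in an interior disc of radius $r$ never exceeds $Cr$, with $C$ independent of the loading history.

**Contents.** 1. Introduction. 2. Notation and preliminaries. 3. Conjugates and their properties. 4. The regularity results.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be the reference configuration of a brittle body, and let a displacement $g$ be imposed on a part $\partial_D\Omega$ of its boundary. To a compact set $K\subset\overline\Omega$, the crack, we associate the energy
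$$E(g,K)=\inf\Big\{\int_{\Omega\setminus K}f(x,Du)\,dx:\ u=g\text{ on }\partial_D\Omega\setminus K\Big\}+\mathcal H^1(K).\tag{1.1}$$
Here either $u$ is scalar, $Du=\nabla u$ and $f$ is convex with $p$-growth, or $u$ is a vector field, $Du$ is its symmetrized gradient and $f$ is quadratic. We admit only cracks with at most $m$ connected components. When $g$ depends on time, a quasi-static evolution is an increasing family $K(t)$ which satisfies an energy balance and in which each $K(t)$ minimizes $E(g(t),\cdot)$ among the cracks containing it.

We want to know what the sets $K(t)$ look like. We prove two results, both valid for every such evolution.

*Partial regularity* (Theorem 4.4). There is $\alpha>0$, depending only on the structural constants of $f$, with the following property. In a compact region away from $\partial\Omega$ and from the initial crack, $K(t)\cap B_r(x)$ is within distance $Cr^{1+\alpha}$ of a diameter, except for centres $x\in K(t)$ lying in at most $Cr^{\alpha-1}$ balls of radius $r$. Hence, outside a set of Hausdorff dimension at most $1-\alpha$, the new crack is pointwise $C^{1,\alpha}$ and is contained in countably many $C^{1,\alpha}$ curves.

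*Saturation* (Theorem 4.2). If the cracks are connected and $\Omega$ is simply connected, then
$$\mathcal H^1\big((K(t)\setminus K(0))\cap B_r(x)\big)\le Cr$$
in all small interior discs. The constant does not depend on the size of the loads, on their variation, or on the duration of the process. In particular the new crack is locally Ahlfors regular and uniformly rectifiable.

The model is due to Francfort and Marigo [13]. With a bound on the number of components, evolutions were constructed by Dal Maso and Toader [9] for the Dirichlet integral and by Chambolle [7] in plane elasticity. The key step of the construction is the stability of unilateral minimality under Hausdorff convergence. Ebobisse and Ponsiglione [11] proved it for energies with $p$-growth, and their paper is our starting point. For formulations without the bound see [12, 15].

These constructions give no information on the crack beyond its rectifiability. Griffith's criterion is derived in [9] under the assumption that the path is regular, and the analysis of the energy release rate in [2] assumes that the crack is asymptotic to a half-line at its tip. For the unconstrained planar anti-plane model, Babadjian and Giacomini [3] construct evolutions with closed cracks, by means of a lower density bound. We know of no published upper density bound or flatness estimate for evolving cracks in the setting considered here.

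Much more is known for a single minimization in a homogeneous body. We mention [5] and the recent solution of the Mumford–Shah conjecture [10, 20], the papers [4, 14, 18, 19] on the Griffith energy, and [6, 8] on the dual compliance problem. Such results apply to one step of the time discretization only away from the previous crack, so they give nothing as the time step tends to zero. Unilateral minimality alone gives nothing either, since every crack is a unilateral minimum for $g=0$.

The proof of partial regularity plays two rates against each other. First, the energy balance shows that an evolution can be divided into $n$ steps which are almost minimal, with a total error that is a negative power of $n$. Second, we make the stability theorem of [11] quantitative: replacing a crack by a set at distance $\rho$ costs at most a power of $\rho$ in bulk energy, provided nearby components are joined as in [11]. Taking $n$ to be a small negative power of $\rho$, we find that no step can be appreciably shortened, and this forces flatness. For saturation we charge the energy released at each step to one bounded quantity which does not depend on the load. It is a capacity in the scalar case and a Hilbert–Schmidt norm in elasticity.

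Several tools are classical. Conjugates and Airy functions are used as in [2, 7, 9, 11], higher integrability near a thick set comes from [17], and shortening a connected set by chords is standard in [6, 8]. The lattice identity in Section 4.1 is the one behind the strong subadditivity of capacities.

Our results have limits. They are interior results, and we do not remove the bound on the number of components. We do not prove that the set of regular points is open, and saturation is proved only for $m=1$.

## 2. Notation and preliminaries

Throughout, $\Omega$ is bounded, connected and Lipschitz, and $\partial_D\Omega$ is relatively open in $\partial\Omega$. We fix $1<p<\infty$ and put $q=p/(p-1)$. We write $Z^\varrho$ for the open $\varrho$-neighbourhood of a set $Z$, and $|Z|$ for its area.

A *crack* is a compact subset of $\overline\Omega$ of finite length, and $\mathcal K_m$ is the class of cracks with at most $m$ components. A continuum of finite length is locally connected, and any two of its points are joined in it by a rectifiable arc. If $K\in\mathcal K_m$, a $\varrho$-separated subset of $K$ has at most $m+2\mathcal H^1(K)/\varrho$ points. Therefore
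$$|K^\varrho|\le C\varrho\,(\mathcal H^1(K)+m\varrho).\tag{2.1}$$

### 2.1. The minimization problem

We treat two models together.

**(I)** The displacement is scalar and $Du=\nabla u$. We set $k=1$ and $\mathcal Dw=R\nabla w$, where $R$ is the rotation by $\pi/2$.

**(II)** The displacement is $\mathbb R^2$-valued, $Du=\frac12(\nabla u+\nabla u^T)$, $p=2$, and $f(x,\cdot)$ is a quadratic form on symmetric matrices. We set $k=2$ and $\mathcal Dw=\operatorname{Cof}\nabla^2w$.

In both cases $\mathcal Dw$ is divergence free and $|\mathcal Dw|=|\nabla^kw|$. The word *polynomial* will always mean a polynomial of degree less than $k$.

The density $f$ is Borel, convex and $C^1$ in $\xi$. For some $0<a\le b$ and $0<\vartheta\le\min\{1,p-1\}$ it satisfies
$$a|\xi|^p\le f(x,\xi)\le b|\xi|^p,\qquad |f_\xi(x,\xi)-f_\xi(x,\eta)|\le b\,(|\xi|+|\eta|)^{p-1-\vartheta}|\xi-\eta|^\vartheta.\tag{2.2}$$
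No continuity in $x$ is assumed. We denote by $f^*$ the convex conjugate of $f$ in $\xi$.

For a crack $K$, let $V(K)$ be the closure in $L^p(\Omega)$ of
$$\{Dz:\ z\in W^{1,p}(\Omega\setminus K),\ z=0\text{ on }\partial_D\Omega\setminus K\}.$$
This agrees with the usual definition through Deny–Lions spaces, by truncation in model (I) and by the density results of [7] for $K\in\mathcal K_m$ in model (II). For $g\in W^{1,p}(\Omega)$ we set
$$\mathcal E(g,K)=\min_{\xi\in Dg+V(K)}\int_\Omega f(x,\xi)\,dx,\qquad E(g,K)=\mathcal E(g,K)+\mathcal H^1(K).$$

If $\xi$ is a minimizer, the *stress* $\sigma=\sigma(g,K)=f_\xi(x,\xi)$ is orthogonal to $V(K)$. It is the unique maximizer in
$$\mathcal E(g,K)=\max_{\tau\perp V(K)}\int_\Omega\big(\tau\cdot Dg-f^*(x,\tau)\big)\,dx.\tag{2.3}$$
The quantities $|\xi|^p$, $|\sigma|^q$ and $\sigma\cdot\xi$ are pointwise comparable, and $f^*(x,\tau)$ is comparable to $|\tau|^q$.

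If $B$ is a disc with $\overline B\subset\Omega$, then $\mathcal E(g,K\cup\partial B)$ depends only on $g$ and $K\setminus B$. Setting the displacement equal to zero in $B$, we get
$$\mathcal E(g,K\cup\partial B)\le\mathcal E(g,K)-\int_Bf(x,\xi)\,dx.\tag{2.4}$$

### 2.2. Quasi-static evolutions

**Definition 2.1.** Let $\Gamma\in\mathcal K_m$ and $g\in W^{1,1}([0,T];W^{1,p}(\Omega))$. A *quasi-static evolution in $\mathcal K_m$ starting from $\Gamma$* is an increasing family $K(t)\in\mathcal K_m$, with $K(0)\supset\Gamma$, such that:

(a) $K(t)$ minimizes $E(g(t),\cdot)$ among the sets of $\mathcal K_m$ containing $K(t)$, and $K(0)$ does so among those containing $\Gamma$;

(b) for every $t$,
$$E(g(t),K(t))=E(g(0),K(0))+\int_0^t\!\int_\Omega\sigma(g(s),K(s))\cdot D\dot g(s)\,dx\,ds .$$

**Definition 2.2.** A *history* in $\mathcal K_m$ consists of sets $K_0\subset\dots\subset K_N$ in $\mathcal K_m$, loads $g_i\in W^{1,p}(\Omega)$ and *defects* $d_i\ge0$ such that, for $1\le i\le N$,
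$$E(g_i,K_i)\le E(g_i,H)+d_i\qquad\text{for all }H\in\mathcal K_m\text{ with }H\supset K_{i-1}.\tag{2.5}$$

The usual incremental scheme is a history with zero defects. The next lemma is our only use of the energy balance. Put $\nu=\vartheta/(1+\vartheta)$.

**Lemma 2.3.** *Let $K(\cdot)$ be a quasi-static evolution starting from $\Gamma$. For every $t$ and every $n\ge1$ there is a history with $n+1$ steps, going from $\Gamma$ to $K(t)$, whose loads are values of $g$ and whose defects satisfy $\sum_id_i\le Cn^{-\nu}$. The constant does not depend on $t$ or $n$.*

*Proof.* Let $H\subset H'$ be cracks, with strains $\xi,\xi'$ and stresses $\sigma,\sigma'$ under the same load $g(s)$. Put $\Delta=\mathcal E(g(s),H)-\mathcal E(g(s),H')$ and $J(\xi)=\int_\Omega f(x,\xi)\,dx$. For $\|\zeta\|_p\le1$, convexity and (2.2) give
$$J(\xi')+\int\sigma'\cdot(\xi+\zeta-\xi')\le J(\xi+\zeta)\le J(\xi)+\int\sigma\cdot\zeta+C\|\zeta\|_p^{1+\vartheta}.$$
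Since $\xi-\xi'\in V(H')$, it follows that $\int(\sigma'-\sigma)\cdot\zeta\le\Delta+C\|\zeta\|_p^{1+\vartheta}$. Optimizing in $\zeta$, we obtain
$$\|\sigma-\sigma'\|_q\le C\Delta^\nu.\tag{2.6}$$

The first step of the history goes from $\Gamma$ to $K(0)$, with load $g(0)$ and defect zero. Choose $0=t_0\le\dots\le t_n=t$ so that $\int_{t_{j-1}}^{t_j}\|D\dot g\|_p\,ds\le C/n$. The remaining steps go from $K(t_{j-1})$ to $K(t_j)$, with load $g(t_{j-1})$. By (a), inequality (2.5) holds for such a step with defect
$$E(g(t_{j-1}),K(t_j))-E(g(t_{j-1}),K(t_{j-1})).$$

For a fixed crack $K$, the function $s\mapsto\mathcal E(g(s),K)$ is absolutely continuous with derivative $\int\sigma(g(s),K)\cdot D\dot g(s)$. So, by (b), this defect equals
$$\int_{t_{j-1}}^{t_j}\!\int_\Omega\big(\sigma(g(s),K(s))-\sigma(g(s),K(t_j))\big)\cdot D\dot g(s)\,dx\,ds .$$
Let $\ell_j=\mathcal H^1(K(t_j)\setminus K(t_{j-1}))$. By (a) at time $s$, we can apply (2.6) with $\Delta\le\ell_j$. The sum of the defects is therefore at most $Cn^{-1}\sum_j\ell_j^\nu\le Cn^{-\nu}$. ∎

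### 2.3. Capacity

We identify Sobolev functions with their quasi-continuous representatives. We say that $w\in W^{k,q}$ *vanishes* on a closed set $F$ if:

- for $k=1$, $w=0$ quasi everywhere on $F$ with respect to the $(1,q)$-capacity;
- for $k=2$, $w=0$ on $F$ and $\nabla w=0$ quasi everywhere on $F$.

By Hedberg's theorem [1, Theorem 9.1.3], a function in $W^{k,q}(\mathbb R^2)$ vanishes on $F$ if and only if it is a limit of smooth functions with compact support disjoint from $F$.

Let $q_*=\max\{1,2q/(q+2)\}$, so that $q_*<q$. If $w\in W^{k,q}(B_{4\varrho})$ vanishes on a continuum joining $\overline B_{2\varrho}$ to $\partial B_{4\varrho}$, then
$$\sum_{j<k}\varrho^{(j-k)q-2}\int_{B_{4\varrho}}|\nabla^jw|^q\le C\Big(\varrho^{-2}\int_{B_{4\varrho}}|\nabla^kw|^{q_*}\Big)^{q/q_*}.\tag{2.7}$$
This follows from the Poincaré inequality on the circles which meet the continuum, combined with the Sobolev–Poincaré inequality. For an arbitrary $w$, (2.7) holds after subtracting a suitable polynomial.

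## 3. Conjugates and their properties

In this section $G$ is a disc with $\overline G\subset\Omega$. If $\Omega$ is simply connected we also allow $G=\Omega$. The *branches* of a crack $K$ are the components of $K\cap\overline G$.

The first lemma is essentially contained in [2, 7, 11]. We include the proof in the form we need.

**Lemma 3.1.** *Let $K$ be a crack and let $\tau\in L^q(\Omega)$ be orthogonal to $V(K)$. Then $\tau=\mathcal Dw$ in $G$ for some $w\in W^{k,q}(G)$. For every branch $P$ there is a polynomial $\pi$ such that $w-\pi$ vanishes on $P$.*

*Proof.* Consider model (I), and put $F=K\cap\overline G$. Let $X$ be the space of functions in $C_c^\infty(\mathbb R^2)$ which are locally constant near $F$. Suppose that $\eta\in L^p(G;\mathbb R^2)$, extended by zero, is orthogonal to $R\nabla X$.

The mollified winding number of a closed curve in $\mathbb R^2\setminus F$ belongs to $X$. Hence the mollifications of $\eta$ have zero circulation along such curves, and $\eta=\nabla z$ in $\mathbb R^2\setminus F$. We may take $z=0$ outside $\overline G$. By truncation $\eta\in V(K)$, so $\eta\perp\tau$.

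By the Hahn–Banach theorem, $\tau|_G$ lies in the closure of $R\nabla X$. Thus $\tau=R\nabla w$, where $w$ is a limit in $W^{1,q}(G)$ of functions which are constant on each branch. This proves the lemma in model (I).

In model (II) the same argument applies to each row of $\tau$. Since $\tau$ is symmetric, we get $\tau=\operatorname{Cof}\nabla^2w$, with $\nabla w$ constant quasi everywhere on each branch $P$. Subtracting a linear function, we may assume that this constant is zero. For $y,z\in P$ at a small distance $\varrho$, the Poincaré and Sobolev inequalities give
$$|w(y)-w(z)|\le C\varrho\,\|\nabla^2w\|_{L^2(B_{4\varrho}(y))}=o(\varrho),$$
after extending $w$ to $\mathbb R^2$. So $w$ is constant along rectifiable arcs in $P$, and hence on $P$. ∎

When $\tau=\sigma(g,K)$ we call $w$ a *conjugate* for $K$. In the rest of this section the load is fixed and omitted from the notation. The symbols $\xi$, $\sigma$, $w$ denote the strain, the stress and a conjugate for a crack $H$.

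**Lemma 3.2.** *Let $H'\supset H$ be a crack, let $\varphi\in W^{k,q}(\mathbb R^2)$, and suppose that $Y=\operatorname{supp}\varphi\cup\overline{H'\setminus H}$ is a compact subset of $G$. Assume that, near each point of $Y$, the function $w+\varphi$ minus some polynomial vanishes on $H'$. Then*
$$\mathcal E(H)-\mathcal E(H')\le\int_G\big(f^*(x,\sigma+\mathcal D\varphi)-f^*(x,\sigma)\big)\,dx.\tag{3.1}$$
*If $H'=H$, then moreover $\int_G\xi\cdot\mathcal D\varphi\,dx=0$.*

*Proof.* We claim that $\tau=\sigma+\mathcal D\varphi$ is orthogonal to $V(H')$. By a partition of unity, it is enough to consider two kinds of test functions $z$.

If $z$ vanishes near $Y$, then $Dz\in V(H)$ and $\int\tau\cdot Dz=\int\sigma\cdot Dz=0$. If $z$ is supported near a point of $Y$, then by Hedberg's theorem $\tau$ is there a limit of fields $\mathcal D\psi$, with $\psi$ smooth and zero near $H'$. These fields are orthogonal to $Dz$. This proves the claim.

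Since $\int\mathcal D\varphi\cdot Dg=0$, both conclusions follow, the first from (2.3) and the second from $\xi\in Dg+V(H)$. ∎

We say that $H$ is *simple* in a ball $B\subset G$ if $H\cap B$ is empty, or is contained in one branch which is not contained in $B$. This property passes to smaller balls.

**Lemma 3.3.** *There are $\delta\in(0,1)$ and $C$, depending only on $p,a,b$, with the following property. If $H$ is simple in $B_r(x)$, then for every measurable $Z\subset B_{r/2}(x)$*
$$\int_Z|\sigma|^q\le C\big(|Z|/r^2\big)^\delta\int_{B_r(x)}|\sigma|^q .$$

*Proof.* Let $B_{4\varrho}(y)\subset B_r(x)$. If $H$ meets $B_{2\varrho}(y)$, let $\pi$ be the polynomial of its branch. Otherwise let $\pi$ be any polynomial for which (2.7) holds. In both cases (2.7) applies to $w-\pi$.

Let $\eta$ be a cut-off function between $B_\varrho(y)$ and $B_{2\varrho}(y)$. Lemma 3.2 gives $\int\xi\cdot\mathcal D(\eta^{kq}(w-\pi))=0$. By Young's inequality and (2.7),
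$$\varrho^{-2}\int_{B_\varrho(y)}|\sigma|^q\le C\Big(\varrho^{-2}\int_{B_{4\varrho}(y)}|\sigma|^{q_*}\Big)^{q/q_*}.$$
By Gehring's lemma [16, Chapter 6], the $L^{1+\varepsilon}$ mean of $|\sigma|^q$ on $B_{r/2}(x)$ is bounded by a constant times its mean on $B_r(x)$, for some $\varepsilon>0$. Hölder's inequality concludes the proof. ∎

**Lemma 3.4.** *Let $H'\supset H$ be a crack and let $Z=\overline{H'\setminus H}$. Suppose that, for every $z\in Z$, we have $\operatorname{dist}(z,H)\le\varrho$ and $H$ is simple in $B_{10\varrho}(z)\subset G$. Then*
$$\mathcal E(H)-\mathcal E(H')\le C\int_{Z^{10\varrho}}|\sigma|^q .$$

*Proof.* To each $z\in Z$ we associate the polynomial of the branch that meets $B_{10\varrho}(z)$. Points of $Z$ at distance at most $4\varrho$ have the same branch. So we obtain a function $\pi$ on $Z^{2\varrho}$ which is locally a polynomial.

Choose $\eta\in C_c^\infty(Z^\varrho)$, equal to $1$ near $Z$, with $|\nabla^j\eta|\le C\varrho^{-j}$. Lemma 3.2 applies to $\varphi=-\eta(w-\pi)$. The right-hand side of (3.1) is at most
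$$C\sum_{j\le k}\varrho^{(j-k)q}\int_{Z^\varrho}|\nabla^j(w-\pi)|^q .$$
We cover $Z^\varrho$ by the balls of radius $2\varrho$ centred on a maximal $\varrho$-separated subset of $Z$, and apply (2.7) to each of them. ∎

## 4. The regularity results

We begin with a quantitative interior form of the stability theorem of [11]. As in that paper, components which are too close must first be joined.

**Proposition 4.1.** *There is $\kappa\in(0,1/4]$, depending only on $p,a,b$, with the following property. Let $\overline B_{3R}(x_0)\subset\Omega$, and let $K,H\in\mathcal K_m$ have length at most $L$. Suppose that $K\setminus H\subset B_R(x_0)$ and that every point of $K$ is within distance $\rho$ of $H$. If $\rho$ is small, depending on $R$, there is $\hat H\in\mathcal K_m$ with $\hat H\supset H$ and*
$$E(g,\hat H)\le\mathcal E(g,K)+\mathcal H^1(H)+C\rho^\kappa .$$
*The constant depends only on $p,a,b,m,L,R$ and on a bound for $\|Dg\|_p$.*

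*Proof.* Take $G=B_{3R}(x_0)$ and $s=\rho^{1/4}$. At most $m+L/R$ branches of $H$ meet the closed disc $\overline B_{2R}(x_0)$. To each of them whose diameter is less than $s$, we attach a segment of length $s$ in this disc. Then, as long as two branches have points in this disc at distance less than $s$, we join these points by a segment.

Each join reduces the number of these branches. So we end with a set $\hat H\in\mathcal K_m$ such that $\mathcal H^1(\hat H)\le\mathcal H^1(H)+Cs$. It is simple in every ball of radius $s/3$ centred in $\overline B_R(x_0)$.

Let $Z=\overline{K\setminus\hat H}$. We apply Lemma 3.4, and then Lemma 3.3 in a family of such balls with bounded overlap. By (2.1),
$$\mathcal E(g,\hat H)-\mathcal E(g,K)\le\mathcal E(g,\hat H)-\mathcal E(g,\hat H\cup K)\le C\big(|Z^{10\rho}|/s^2\big)^\delta\le C\rho^{\delta/2}.$$
Take $\kappa=\min\{1/4,\delta/2\}$. ∎

### 4.1. The case of connected cracks

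**Theorem 4.2.** *There are constants $A$ and $C$, depending only on $p,a,b$, with the following property. Let $\Omega$ be simply connected, and let $K_0\subset\dots\subset K_N$ be a history in $\mathcal K_1$, with arbitrary loads. If*
$$\overline B_{Ar}(x)\subset\Omega,\qquad\operatorname{diam}K_0>2Ar,\qquad\sum_id_i\le r/4,$$
*then*
$$\mathcal H^1\big((K_N\setminus K_0)\cap B_r(x)\big)\le Cr .$$
*For a quasi-static evolution in $\mathcal K_1$ starting from $\Gamma$, the same estimate holds with $\Gamma$ and $K(t)$ in place of $K_0$ and $K_N$.*

*Proof.* The last assertion follows from the first and Lemma 2.3. By scaling we assume $x=0$ and $r=1$. We take $G=\Omega$, so that every connected crack containing $K_0$ is simple in $B_A$. Put $N_i=K_i\setminus K_{i-1}$. Only the indices with $N_i\cap B_1\ne\emptyset$ matter, and we consider only these.

*Step 1. A bound for the stress.* Let $H\supset K_{i-1}$ be a connected crack which meets $\overline B_3$ and coincides with $K_i$ outside $B_3$. We show that, for a suitable $A$,
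$$X:=\int_{B_{100}}|\sigma(g_i,H)|^q\le C.\tag{4.1}$$
Lemma 3.4 with $\varrho=6$ gives
$$\mathcal E(g_i,H)\le\mathcal E(g_i,H\cup\partial B_3)+CX=\mathcal E(g_i,K_i\cup\partial B_3)+CX\le\mathcal E(g_i,K_i)+CX .$$
On the other hand, (2.5) gives
$$\mathcal E(g_i,K_i)\le\mathcal E(g_i,K_i\cup\partial B_A)+2\pi A+1=\mathcal E(g_i,H\cup\partial B_A)+2\pi A+1 .$$
These two inequalities and (2.4) yield $\int_{B_A}|\sigma(g_i,H)|^q\le C(A+X)$. By Lemma 3.3, $X\le C_0A^{-2\delta}(A+X)$. We fix $A\ge200$ such that $C_0A^{-2\delta}\le1/2$, and (4.1) follows.

*Step 2. Long steps.* Testing (2.5) with $K_{i-1}\cup(K_i\setminus B_2)\cup\partial B_2$, we get
$$\mathcal H^1(N_i\cap B_2)\le4\pi+d_i\le13.\tag{4.2}$$
Call $i$ *long* if a component of $N_i$ meets both $B_1$ and $\partial B_{3/2}$, and *short* otherwise. We claim that there is $\omega>0$, depending only on $p,a,b$, such that for every long $i$ some point of $N_i\cap B_2$ is at distance greater than $\omega$ from $K_{i-1}$.

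Suppose there is no such point. By (4.2), there is $r'\in(3/2,2)$ such that $N_i\cap\partial B_{r'}$ has at most $30$ points. Let $Z$ be a component of $N_i\cap B_{r'}$ which meets $B_1$ and $\partial B_{3/2}$. It is relatively open in $K_i$, and $1/2\le\mathcal H^1(Z)\le13$.

Let $H$ be the union of $K_i\setminus Z$ and of segments of length at most $\omega$ joining the points of $N_i\cap\partial B_{r'}$ to $K_{i-1}$. This set is connected. Indeed, an arc in $K_i$ starting outside $Z$ reaches $K_{i-1}\cup\partial B_{r'}$ before it can enter $Z$. By Lemmas 3.4 and 3.3, (2.1) and (4.1),
$$\mathcal E(g_i,H)-\mathcal E(g_i,K_i)\le\mathcal E(g_i,H)-\mathcal E(g_i,H\cup Z)\le C\omega^\delta .$$
Then (2.5) gives $1/2\le30\omega+C\omega^\delta+1/4$, which is false for small $\omega$. This proves the claim.

The points given by the claim are $\omega$-separated and lie in $B_2$. So there are at most $C\omega^{-2}$ long steps. By (4.2), their total contribution to the length in $B_1$ is bounded.

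*Step 3. Short steps.* For a short $i$, let $Z_i$ be a finite union of components of $N_i$ which meet $B_1$, chosen so that $\mathcal H^1(Z_i)\ge\frac12\mathcal H^1(N_i\cap B_1)$. Then $Z_i\subset B_{3/2}$, and $H_i=K_i\setminus Z_i$ is a connected crack which contains $K_{i-1}$ and meets $\overline B_{3/2}$. By (2.5),
$$\mathcal H^1(Z_i)\le d_i+\Delta_i,\qquad\Delta_i:=\mathcal E(g_i,H_i)-\mathcal E(g_i,K_i).$$
It remains to prove that $\sum\Delta_i\le C$, where the sum runs over the short steps.

Let $w_i$ be the conjugate for $H_i$ under the load $g_i$, normalized so that it vanishes on $H_i$. By (4.1) and (2.7),
$$\|w_i\|_{W^{k,q}(B_8)}\le C.\tag{4.3}$$

*Step 4. Model (I).* In Lemma 3.2 we may use $\varphi=\eta^q(\pm w_i-\lambda)^+$, where $\eta$ is a cut-off function and $\lambda\ge0$. Hence $w_i^+$ and $w_i^-$ belong to a De Giorgi class. By (4.3) and [16, Chapter 7], $|w_i|\le M$ in $B_4$, with $M$ depending only on $p,a,b$.

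Put $F^\pm(W)=\int_{B_3}f^*(x,\pm R\nabla W)\,dx$. For a compact set $S\subset\overline B_{3/2}$, define
$$c^\pm(S)=\min\{F^\pm(W):\ W\in W^{1,q}(B_3),\ 0\le W\le M,\ W=M\text{ on }\partial B_3,\ W\text{ vanishes on }S\}.$$
These numbers lie between $0$ and $CM^q$, and they do not involve the loads.

Let $S_i$ be the union of the sets $\overline Z_j$ over the short steps $j\le i$. Let $W^\pm$ be minimizers for $c^\pm(S_i)$. The function
$$w'=\min\{w_i^+,W^+\}-\min\{w_i^-,W^-\}$$
equals $w_i$ on $\partial B_3$ and vanishes on $H_i\cup Z_i=K_i$. Moreover $S_{i-1}\subset H_i$, so $\max\{w_i^\pm,W^\pm\}$ is admissible for $c^\pm(S_{i-1})$. Therefore
$$F^\pm(\min\{w_i^\pm,W^\pm\})-F^\pm(w_i^\pm)=F^\pm(W^\pm)-F^\pm(\max\{w_i^\pm,W^\pm\})\le c^\pm(S_i)-c^\pm(S_{i-1}).$$
We add the two inequalities and apply (3.1) with $\varphi=(w'-w_i)1_{B_3}$. This gives
$$\Delta_i\le\sum_\pm\big(c^\pm(S_i)-c^\pm(S_{i-1})\big).$$
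The sum over $i$ telescopes and is bounded.

*Step 5. Model (II).* Give $H_0^2(B_3)$ the Hilbert norm $\|\varphi\|^2=\int_{B_3}f^*(x,\mathcal D\varphi)\,dx$, and use the associated scalar product $\langle\cdot,\cdot\rangle$ on all of $H^2(B_3)$. Let $X(K)$ be the subspace of the functions of $H^2_0(B_3)$ which vanish on $K$. By Lemma 3.2, $\langle w_i,\varphi\rangle=0$ for every $\varphi\in X(H_i)$.

Fix $\zeta\in C_c^\infty(B_{5/2})$ with $\zeta=1$ on $B_2$. Let $\varphi_i$ be the component of $\zeta w_i$ orthogonal to $X(K_i)$. Then $\varphi_i\in X(H_i)$. For $j>i$ we have $X(H_j)\subset X(K_i)$, so the functions $\varphi_i$ are mutually orthogonal.

The function $w_i-\varphi_i$ vanishes on $K_i$. Hence (3.1) gives $\Delta_i\le\|\varphi_i\|^2$. Furthermore,
$$\|\varphi_i\|^2=\langle\zeta w_i,\varphi_i\rangle-\langle w_i,\zeta\varphi_i\rangle\le C\|\varphi_i\|_{H^2(B_{5/2}\setminus\overline B_2)}.\tag{4.4}$$
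Here we used (4.3) and the cancellation of the terms in which $\zeta$ is not differentiated.

Choose $\chi\in C_c^\infty(B_3\setminus\overline B_{3/2})$ equal to $1$ on $B_{5/2}\setminus B_2$. Then $\chi^4\varphi_i\in X(K_i)$, so $\langle\varphi_i,\chi^4\varphi_i\rangle=0$. It follows that
$$\int\chi^4|\nabla^2\varphi_i|^2\le C\int\big(\chi^2|\nabla\varphi_i|^2+\varphi_i^2\big).$$
An integration by parts gives, for every $\varepsilon>0$,
$$\int\chi^2|\nabla\varphi_i|^2\le\varepsilon\int\chi^4|\nabla^2\varphi_i|^2+C_\varepsilon\int\varphi_i^2 .$$
So the right-hand side of (4.4) is at most $C\|\varphi_i\|_{L^2(B_3)}$.

Discarding the indices with $\varphi_i=0$, put $\psi_i=\varphi_i/\|\varphi_i\|$. We have shown that $\Delta_i\le C\|\psi_i\|_{L^2(B_3)}^2$. Point evaluations are uniformly bounded on $H_0^2(B_3)$, so Bessel's inequality gives $\sum_i\psi_i(y)^2\le C$ for every $y\in B_3$. Integrating in $y$, we obtain $\sum\Delta_i\le C$. ∎

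**Corollary 4.3.** *Let $\Omega$ be simply connected and let $\Gamma$ be a connected crack of positive diameter. Let $K$ be obtained from $\Gamma$ by a quasi-static evolution in $\mathcal K_1$, or by any finite number of incremental minimizations in $\mathcal K_1$. Then*
$$\mathcal H^1\big(\{x\in K\setminus\Gamma:\operatorname{dist}(x,\partial\Omega)>s\}\big)\le C\,(1+|\log s|),$$
*where $C$ depends only on $p,a,b,\Omega$ and $\operatorname{diam}\Gamma$.*

*Proof.* Apply Theorem 4.2 to a Whitney covering of $\Omega$ by sufficiently small discs. Such a covering has $O(2^j)$ discs of radius comparable to $2^{-j}$. ∎

### 4.2. The general case

We now allow any $m$ and any $\Omega$. For $x\in K$, define the two-sided flatness
$$\beta_K(x,r)=\frac1r\inf_\Lambda\max\Big\{\sup_{y\in K\cap B_r(x)}\operatorname{dist}(y,\Lambda),\ \sup_{y\in\Lambda\cap B_r(x)}\operatorname{dist}(y,K)\Big\},$$
where $\Lambda$ ranges over the lines through $x$.

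**Theorem 4.4.** *There is $\alpha\in(0,1)$, depending only on $p,a,b,\vartheta$, such that every quasi-static evolution in $\mathcal K_m$ starting from $\Gamma$ has the following properties.*

*(i) For each compact set $U\subset\Omega\setminus\Gamma$ there is a constant $C$ such that, for all $t\in[0,T]$ and $r\in(0,1)$, the set*
$$\{x\in K(t)\cap U:\ \beta_{K(t)}(x,r)>Cr^\alpha\}$$
*is covered by at most $Cr^{\alpha-1}$ balls of radius $r$.*

*(ii) For each $t$ there is a set $\Sigma(t)$ of Hausdorff dimension at most $1-\alpha$ with the following property. Every $x\in(K(t)\cap\Omega)\setminus(\Gamma\cup\Sigma(t))$ has a tangent line $\Lambda_x$, and for small $r$ the sets $K(t)\cap B_r(x)$ and $\Lambda_x\cap B_r(x)$ are at Hausdorff distance at most $C_xr^{1+\alpha}$. The set of these points is contained in countably many $C^{1,\alpha}$ curves.*

*Proof.* Fix a disc $B=B_R(x_0)$ such that $\overline B_{3R}(x_0)\subset\Omega\setminus\Gamma$ and $K(T)\cap\partial B$ is finite. Almost every small radius has the latter property. It is enough to prove (i) for $U=\overline B_{R/2}(x_0)$ and small $r$. We write $K=K(t)$.

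*Step 1. The steps cannot be shortened.* Put
$$\rho=r^{1/2},\qquad n=\lceil\rho^{-\kappa/2}\rceil,\qquad\alpha=\nu\kappa/16 .$$
Let $\Gamma=K_0\subset\dots\subset K_{n+1}=K$ be the history given by Lemma 2.3, and put $N_i=K_i\setminus K_{i-1}$.

Let $Y_i$ be a maximal $\rho$-separated subset of $K_i\cap B$, and put
$$X_i=K_{i-1}\cup(K_i\setminus B)\cup Y_i .$$
We claim that
$$\mathcal H^1(K_i)\le\mathcal H^1(H)+\varepsilon_i\quad\text{for every }H\in\mathcal K_m\text{ with }H\supset X_i,\tag{4.5}$$
where $\varepsilon_i=d_i+C\rho^\kappa$. We may assume $\mathcal H^1(H)\le\mathcal H^1(K_i)$. Then Proposition 4.1 applies to $K_i$ and $H$, and (4.5) follows by testing (2.5) with $\hat H$. Moreover,
$$\sum_i\varepsilon_i\le C(n^{-\nu}+n\rho^\kappa)\le Cr^{4\alpha}=:\varepsilon .$$

*Step 2. A finite family of edges.* The set $X_i$ has at most $C/\rho$ components. Indeed, every component of $K_i\setminus B$ either meets $\partial B$ or is a component of $K_i$.

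We enlarge $X_i$ as follows. As long as two components of the current set lie in the same component of $K_i$, we add an arc of $K_i$ which joins two components of the current set and meets that set only at its endpoints. After at most $C/\rho$ additions we have a set $H_i\in\mathcal K_m$.

We cut the added arcs at the endpoints of the other added arcs, and call the resulting arcs the *edges* of step $i$. The interior of an edge lies in $N_i\cap B$, and it meets neither $X_i$ nor any other edge of step $i$. Let $\mathcal T$ be the union of the edges of all the steps. Their total number is at most $Cn/\rho\le Cr^{-3/4}$.

The *excess* of an arc is its length minus the distance between its endpoints. If we replace every edge of step $i$ by its chord, we obtain a competitor for (4.5). We sum over $i$, recalling that $K\cap B$ is the disjoint union of the sets $N_i\cap B$. This gives
$$\mathcal H^1\big((K\cap B)\setminus\mathcal T\big)+\sum_{\text{edges }e}\operatorname{excess}(e)\le\varepsilon.\tag{4.6}$$

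*Step 3. Two exceptional sets.* Put $\ell=1000r$. Parametrize each edge by arc length, and call *pieces* the subarcs corresponding to the intervals $[j\ell,(j+2)\ell]$, $j\in\mathbb Z$. Every subarc of length at most $\ell$ lies in a piece.

By the triangle inequality and (4.6), the excesses of the pieces add up to at most $2\varepsilon$. Call a piece *bent* if its excess is greater than $\varepsilon^{1/2}\ell$. There are at most $2\varepsilon^{1/2}/\ell$ bent pieces.

Let $\Sigma_1$ be the set of the points of $K\cap U$ within distance $2\ell$ of one of the following: an endpoint of an edge, a bent piece, or a component of $K$ of diameter less than $r$. Let $\Sigma_2$ be the set of the points $x\in K\cap U$ such that
$$\mathcal H^1\big((K\setminus\mathcal T)\cap B_{2r}(x)\big)\ge\varepsilon^{1/2}r .$$
By (4.6), $\Sigma_1\cup\Sigma_2$ is covered by $C(r^{-3/4}+\varepsilon^{1/2}/r)$ balls of radius $r$.

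Let $x\in(K\cap U)\setminus\Sigma_1$ and $y\in\mathcal T\cap B_{2r}(x)$. The edge through $y$ contains a subarc $\gamma_y:[-\ell/2,\ell/2]\to\mathbb R^2$, parametrized by arc length, with $\gamma_y(0)=y$. We call it the *strand* of $y$.

Let $e_y$ be the direction of the chord of this strand. The strand lies in a piece which is not bent, so
$$\int|\gamma_y'-e_y|^2\,ds=2\operatorname{excess}(\gamma_y)\le2\varepsilon^{1/2}\ell .$$
Consequently, for small $r$,
$$|\gamma_y(s)-y-se_y|\le2\varepsilon^{1/4}\ell\le r\qquad\text{for }|s|\le\ell/2.\tag{4.7}$$

*Step 4. Double strands.* Let $\Sigma_3$ be the set of the points $x\in(K\cap U)\setminus\Sigma_1$ for which there are $y,z\in\mathcal T\cap B_{2r}(x)$ with $z$ not on the strand of $y$. For such a pair the arcs
$$\gamma=\gamma_y([-\ell/4,\ell/4]),\qquad\tilde\gamma=\gamma_z([-\ell/8,\ell/8])$$
are disjoint. By symmetry, we may assume that $\tilde\gamma$ belongs to a step $i$ and $\gamma$ to a step $j\le i$.

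We show that both endpoints of $\tilde\gamma$ are within distance $12r$ of $\gamma$. Use coordinates centred at $y$ in which $e_y$ is horizontal. By (4.7), the arc $\tilde\gamma$ lies in a vertical strip which $\gamma$ crosses at heights between $-r$ and $r$. Since the arcs are disjoint, the endpoints of $\tilde\gamma$ cannot lie one above height $r$ and the other below height $-r$.

Up to errors of at most $r$, these endpoints have heights $h\pm\frac\ell8\,e_z\cdot Re_y$, where $|h|\le4r$. It follows that $\frac\ell8|e_z\cdot Re_y|\le6r$. Hence both heights are at most $11r$ in absolute value, which proves the assertion.

The arc $\gamma$ is contained in $H_i$, since $K_{i-1}\subset H_i$. Remove the interior of $\tilde\gamma$ from $H_i$, and join its two endpoints to $\gamma$ by shortest segments. The new set still contains $X_i$ and has at most $m$ components. Its length is smaller by at least $\ell/4-24r\ge200r$.

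Now take a maximal $4\ell$-separated subset of $\Sigma_3$. The corresponding modifications take place in disjoint balls, so all those which belong to the same step can be made together. By (4.5), summed over $i$, this subset has at most $\varepsilon/(200r)$ points. Thus $\Sigma_3$ is covered by $C\varepsilon/r$ balls of radius $r$.

*Step 5. Proof of (i).* Let $x\in K\cap U$ lie outside $\Sigma_1\cup\Sigma_2\cup\Sigma_3$, and let $x'\in K\cap B_r(x)$. The component of $K$ containing $x'$ has diameter at least $r$. So it has length at least $\varepsilon^{1/2}r$ in the closed ball of radius $\varepsilon^{1/2}r$ about $x'$. Since $x\notin\Sigma_2$, this ball meets $\mathcal T$.

In particular, there is $y\in\mathcal T$ with $|y-x|\le\varepsilon^{1/2}r$. Since $x\notin\Sigma_3$, all of $\mathcal T\cap B_{2r}(x)$ lies on the strand of $y$. By (4.7), this strand is close to the line $x+\mathbb Re_y$ and crosses $B_r(x)$. Hence
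$$\beta_K(x,r)\le C\varepsilon^{1/4}\le Cr^\alpha .$$
The three exceptional sets are covered by $Cr^{\alpha-1}$ balls of radius $r$. This proves (i).

*Step 6. Proof of (ii).* For each compact set $U$, consider the points which belong to the set in (i) for infinitely many of the radii $r=2^{-j}$. For $s>1-\alpha$ we have $\sum_j2^{j(1-\alpha)}2^{-js}<\infty$, so these points form an $\mathcal H^s$-null set. Let $\Sigma(t)$ be the union of these sets over a countable exhaustion of $\Omega\setminus\Gamma$.

At any other point $x$, we have $\beta_K(x,2^{-j})\le C2^{-j\alpha}$ for large $j$. Since the flatness is two-sided, the approximating lines at consecutive scales make an angle at most $C2^{-j\alpha}$. They therefore converge to a line $\Lambda_x$, at the stated rate.

Finally, divide these points into countably many sets of small diameter, on each of which the constants $C_x$ and the admissible radii are uniform. For $x,y$ in one of these sets,
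$$\operatorname{dist}(y,\Lambda_x)\le C|x-y|^{1+\alpha},\qquad\angle(\Lambda_x,\Lambda_y)\le C|x-y|^\alpha .$$
By Whitney's extension theorem, each of these sets is contained in a $C^{1,\alpha}$ graph. ∎

## References

[1] D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[2] J.-F. Babadjian, A. Chambolle, A. Lemenant, Energy release rate for non-smooth cracks in planar elasticity, *J. Éc. polytech. Math.* 2 (2015), 117–152.

[3] J.-F. Babadjian, A. Giacomini, Existence of strong solutions for quasi-static evolution in brittle fracture, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 13 (2014), 925–974.

[4] J.-F. Babadjian, F. Iurlano, A. Lemenant, Partial regularity for the crack set minimizing the two-dimensional Griffith energy, *J. Eur. Math. Soc.* 24 (2022), 2443–2492.

[5] A. Bonnet, On the regularity of edges in image segmentation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 13 (1996), 485–528.

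[6] B. Bulanyi, A. Lemenant, Regularity for the planar optimal $p$-compliance problem, *ESAIM Control Optim. Calc. Var.* 27 (2021).

[7] A. Chambolle, A density result in two-dimensional linearized elasticity, and applications, *Arch. Ration. Mech. Anal.* 167 (2003), 211–233.

[8] A. Chambolle, J. Lamboley, A. Lemenant, E. Stepanov, Regularity for the optimal compliance problem with length penalization, *SIAM J. Math. Anal.* 49 (2017), 1166–1224.

[9] G. Dal Maso, R. Toader, A model for the quasi-static growth of brittle fractures: existence and approximation results, *Arch. Ration. Mech. Anal.* 162 (2002), 101–135.

[10] F. Deangelis, Solution of the Mumford–Shah conjecture, arXiv:2609.26732.

[11] F. Ebobisse, M. Ponsiglione, Stability of some unilateral free-discontinuity problems in two-dimensional domains, arXiv preprint, 2002.

[12] G. A. Francfort, C. J. Larsen, Existence and convergence for quasi-static evolution in brittle fracture, *Comm. Pure Appl. Math.* 56 (2003), 1465–1500.

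[13] G. A. Francfort, J.-J. Marigo, Revisiting brittle fracture as an energy minimization problem, *J. Mech. Phys. Solids* 46 (1998), 1319–1342.

[14] M. Friedrich, C. Labourie, K. Stinson, Hausdorff dimension of the singular set for Griffith almost-minimizers in the plane, arXiv:2510.08670.

[15] M. Friedrich, F. Solombrino, Quasistatic crack growth in 2d-linearized elasticity, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 35 (2018), 27–64.

[16] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[17] T. Kilpeläinen, P. Koskela, Global integrability of the gradients of solutions to partial differential equations, *Nonlinear Anal.* 23 (1994), 899–909.

[18] C. Labourie, Uniform rectifiability of brittle fractures in linear elasticity, arXiv:2602.20381.

[19] C. Labourie, A. Lemenant, M. Nahon, Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula, arXiv:2611.09562.

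[20] OpenAI, Interior regularity of planar Mumford–Shah minimizers, preprint, 2026.
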